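# A basis for the effective continuous functionals, and the reach of bar recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleene's schemes S1–S9 do not generate all effective Kleene–Kreisel functionals, and no finite set of effective oracles repairs this. We give one explicit recursion equation whose instances, together with the fan functional, generate exactly the effective functionals at all finite types. We also show that modified bar recursion computes every effective functional of type 3, but not every effective functional of type 4.

## 1. Introduction

Let $C$ be the type structure of Kleene–Kreisel continuous functionals. A functional is *effective* if it has a computable associate. It is *computable from* a set $\mathcal B$ if it is S1–S9 computable over $C$ from finitely many members of $\mathcal B$. A set of effective functionals is a *basis* if every effective functional is computable from it.

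The set of all effective functionals is trivially a basis. The problem is to find a basis given by explicit schemes, and so to identify the principles of total computation that S1–S9 lack. For the history of the problem of generating the effective functionals, see [5, 6, 10].

### Previous results

- Tait showed that the fan functional FAN, which returns the least modulus of uniform continuity on $2^{\mathbb N}$, is effective but not computable (see [6]).
- Gandy and Hyland [6] gave an effective type-3 functional $\Gamma$ that is not computable from FAN.
- Normann [12] gave, for each $k\ge3$, an effective functional of type $k+1$ that is not computable from any continuous functional of type $\le k$. Hence there is no finite basis.
- Normann [13] proved that every effective functional has a PCF-definable representative. These programs apply their inputs to *partial* objects, so they are not computations over $C$.
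- Berger and Oliva [2, 3], following [1], studied modified bar recursion:
$$\mathrm{MBR}_\rho(Y,H,s)=Y\big(s\,@\,H(s,\lambda x^\rho.\,\mathrm{MBR}_\rho(Y,H,s*x))\big).$$
Here $Y:\rho^{\mathbb N}\to\mathbb N$, and $s@\alpha$ overwrites the start of $\alpha$ with the finite sequence $s$. The equation has a unique solution in $C$, and it is effective. $\mathrm{MBR}_0$ is equivalent to $\Gamma$ and computes FAN.
- Products of selection functions, the Berardi–Bezem–Coquand functional, open recursion and backward recursion are all definable from modified bar recursion [4, 14, 15].

To my knowledge, no basis given by recursion equations was known, even for the functionals of type 3. Nor was it known whether bar recursion is a basis.

### New results

Write $[n,c]$ for the sequence $0^n\,(c+1)\,0^\omega$. On pure types define truncations by
$$(m)_n=\min(m,n),\qquad (x)_n(y)=\min\big(n,\,x((y)_n)\big).$$
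Extend them componentwise to *pure products*, meaning finite products of pure types.

Let $\sigma$ be a pure product. For $Y:(\sigma\to0)\to\sigma$, $K:\sigma\times1\to0$ and $G:\sigma\to0$, consider the equation
$$\Omega_\sigma(Y,K,G)=K\big(v,\,[n,\Omega_\sigma(Y,K,G^+)]\big),\tag{Ω}$$
where
$$n=G(YG),\qquad v=(YG)_n,\qquad G^+(x)=\begin{cases}\max(G(x),n+1)&\text{if }(x)_n=v,\\ G(x)&\text{otherwise.}\end{cases}$$
The equation mentions no associates, indices or partial objects.

**Theorem 1.** Equation (Ω) has a unique solution, and it is effective. The set $\{\mathrm{FAN}\}\cup\{\Omega_\sigma:\sigma\text{ a pure product}\}$ is a basis.

**Theorem 2.** Every effective functional of type level at most 3 is computable from $\mathrm{MBR}_3$.

**Theorem 3.**

(a) Some effective functional of type 4 is not computable from $\{\mathrm{MBR}_\rho:\rho\text{ a finite type}\}$.

(b) For every effective $\Psi$ of type 3, some effective functional of type 3 is not computable from $\Psi$.

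Theorems 1 and 2 hold uniformly: at each type concerned, a single algorithm evaluates every continuous functional from any of its associates.

Part (b) is close to the classical negative results, and I claim no priority for it. It is included because, with Theorem 2, it shows that $\mathrm{MBR}_3$ computes strictly more type-3 functionals than $\Gamma$ does.

### Sources of the ideas

The starting point is Powell's analysis of realizers of choice [15]. Such a realizer holds an approximation to a choice function, and obtains missing information by calling itself on a better approximation. The place and pattern of the update are free parameters, and correctness follows by backward induction.

In (Ω) the approximation $G$ is defined on a function space, $Y$ chooses the place, and the update affects a whole clopen set. Powell suggests updating over a countable base in his closing remarks, for a different purpose.

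To turn such recursors into evaluation algorithms, we hide the recursive call inside an argument of the input functional, as Normann does in [13]. We detect its use by Grilliot's trick [7]. The counterexamples are in the tradition of Tait, Hyland and Normann.

## 2. Preliminaries

We use the following standard facts; see [11], and [8] for (C2). "T-definable" means definable in Gödel's T. Every finite type, including product and finite sequence types, is a T-definable retract of a pure type of the same level. We use these codings tacitly.

**(C1) Domains.** Let $P(\sigma)$ be the Scott–Ershov domains over $\mathbb N_\bot$. Then $C(\sigma)$ consists of the equivalence classes of hereditarily total elements of $P(\sigma)$. Total elements are upward closed, and two of them are equivalent iff they are consistent. A functional is effective iff it has a representative whose compact approximations form a c.e. set.

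A compact element of $P(k+1)$ is a finite join of step functions $(a\mapsto r)$, with $a$ compact in $P(k)$. A family of step functions has a join iff consistent arguments always receive equal values. Order, consistency and joins of compacts are computable.

We identify the compacts of each type with the natural numbers. Thus $a<b$ compares codes, while $a\sqsubseteq b$ is the domain order. By the density theorem, each compact $a$ has a total extension $\xi_a$, effective uniformly in $a$. We also write $\xi_a$ for its class.

Write $x\models a$ if $x\in C(\sigma)$ has a representative above $a$. At type $k+1$,
$$x\models A\iff x(y)=r\text{ whenever }(a\mapsto r)\text{ occurs in }A\text{ and }y\models a.\tag{1}$$

**(C2) Convergence.** At type 0, convergence means eventual equality. On products it is componentwise. At function types, $F_j\to F$ iff $F_j(x_j)\to F(x)$ whenever $x_j\to x$. The set $C(\sigma\to\tau)$ consists of exactly the maps that preserve convergence.

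In particular, every sequence in $C(\rho)$ belongs to $C(0\to\rho)$. Also, each value of a functional $\rho^{\mathbb N}\to\mathbb N$ is determined by a finite initial segment of its argument.

If $x_j\to x$, then $x$ has a representative $\hat x$ such that, for every compact $a\sqsubseteq\hat x$, we have $x_j\models a$ for almost all $j$.

**(C3) Kleene computations.** Computability is closed under T-definitions, unbounded search and substitution of total computable functionals. There are uniformly effective domain elements $[\![e]\!]$ such that, if $\{e\}(\vec x)=m$ over $C$, then $[\![e]\!]$ has value $m$ on all representatives of $\vec x$. So a total functional computed from parameters in $C$ lies in $C$, and it is effective if the parameters are.

A *name* of $x$ is a chain $a_0\sqsubseteq a_1\sqsubseteq\cdots$ of compacts whose supremum represents $x$. Names play the role of associates. Let $D_k\subseteq\mathbb N^{\mathbb N}$ be the set of names at type $k$. By the inductive definition of totality, $D_k$ is analytical, and $D_1$ is $\Pi^0_2$.

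Suppose a Turing machine computes a number $\Phi(x)$ from every name of every $x$. Then $\Phi$ is effective. Indeed, take the step functions $(a\mapsto r)$ such that the machine outputs $r$ on some finite chain ending in $a$. They are consistent by density, and their join represents $\Phi$.

**Lemma 4.** Let $\sigma$ be a pure product, and let $C_n(\sigma)=\{(x)_n:x\in C(\sigma)\}$.

(a) We have $((x)_n)_m=(x)_{\min(m,n)}$. The set $C_n(\sigma)$ is finite. Its members are coded by finite tables, and the maps $x\mapsto$ (table of $(x)_n$) and table $\mapsto$ element are T-definable.

(b) If $x_j\to x$ and $n_j\to\infty$, then $(x_j)_{n_j}\to x$.

(c) For $v\in C_n(\sigma)$ given by its table, the relation $v\models a$ is decidable.

*Proof.* It suffices to treat pure types. Part (a) follows by induction, since $C_n(k+1)$ corresponds to the maps $C_n(k)\to\{0,\dots,n\}$. For (b), if $y_j\to y$, then inductively $\min(n_j,x_j((y_j)_{n_j}))\to x(y)$.

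For (c), we show simultaneously that the relation $E(v,a)$: "some $x\models a$ has $(x)_n=v$" is decidable. Type 0 is trivial. At type $k+1$ we have $v(y)=v((y)_n)$, so (1) reduces $v\models A$ to finitely many instances of $E$ at type $k$.

It remains to show that $E(v,A)$ is equivalent to the decidable condition
$$v(y)=\min(n,r)\quad\text{whenever }(a\mapsto r)\text{ occurs in }A,\ y\in C_n(k),\ y\models a.$$
Necessity is clear. For sufficiency, consider those $y\in C_n(k)$ that satisfy no argument $a$ occurring in $A$. Their representatives are inconsistent with each other and with all these $a$. Choose compact approximations $b_y$ that witness these finitely many inconsistencies. Any total extension $x$ of $A\sqcup\bigsqcup_y(b_y\mapsto v(y))$ has $(x)_n=v$. ∎

We call the members of $\bigcup_n C_n(\sigma)$ *finite elements*.

## 3. Existence of Ω

Fix $Y,K,G$. Put $G_0=G$ and $G_{m+1}=G_m^+$, and let
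$$n_m=G_m(YG_m),\qquad v_m=(YG_m)_{n_m},\qquad f_m(c)=K(v_m,[n_m,c]).$$

**Proposition 5.** Infinitely many of the functions $f_m$ are constant. Equation (Ω) has a unique solution, given by
$$\Omega_\sigma(Y,K,G)=f_0(f_1(\cdots f_m(0)\cdots))\quad\text{for any $m$ with $f_m$ constant}.\tag{2}$$
This solution is effective.

*Proof.* The pairs $(n_m,v_m)$ are distinct. For if $i<m$ gave the same pair, the update at stage $i$ would force $n_m=G_m(YG_m)\ge n_i+1$. Since each $C_n(\sigma)$ is finite, $n_m\to\infty$.

We claim that $(v_m)$ has a convergent subsequence. Suppose not, and let $x_j\to x_\infty$ be any convergent sequence. Then only finitely many $m$ satisfy $(x_j)_{n_m}=v_m$ for some $j\le\infty$. Otherwise we could choose such pairs $(m_l,j_l)$ with $m_l$ increasing and $j_l$ either constant or tending to infinity. Then $v_{m_l}$ would converge, by Lemma 4(b).

So the sequence $(G_m)$ stabilises uniformly on every convergent sequence together with its limit. Its pointwise limit $G_\infty$ is therefore continuous, and $G_m\to G_\infty$. But then $n_m=G_m(YG_m)$ is eventually constant, a contradiction.

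Let $v$ be the limit of a subsequence of $(v_m)$, with representative $\hat v$ as in (C2). Let $\hat K$ be any representative of $K$. By continuity, $\hat K(a,0^d)$ is defined for some compact $a\sqsubseteq\hat v$ and some $d$, where $0^d$ is viewed as a finite partial function. Hence infinitely many $m$ satisfy
$$\exists a,d\ \big(\hat K(a,0^d)\text{ is defined},\ v_m\models a,\ n_m\ge d\big).\tag{3}$$
For each such $m$, the function $f_m$ is constant.

Any solution of (Ω) must satisfy (2). Conversely, the right side of (2) does not depend on the choice of $m$, and choosing $m\ge1$ shows that it satisfies (Ω).

Finally, from names of $Y,K,G$ we can compute $n_m$, the table of $v_m$, and $f_m$. By Lemma 4(c) we can search for an $m$ satisfying (3), and then evaluate (2). ∎

## 4. Evaluating a functional from its name

Say that $\mathcal B$ *decodes type $k$* if one Kleene algorithm, using finitely many oracles from $\mathcal B$, computes $x(y)$ from $y\in C(k-1)$ and any name of $x\in C(k)$.

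Types 1 and 2 are decoded without oracles: search the name for a step function that applies to the given number or function. If $\mathcal B$ decodes type $k$, then it computes every effective functional of that type.

We now isolate what we need from a recursor. Let $D\subseteq\mathbb N^{\mathbb N}$, and let $T$ be a tree on $\mathbb N$ with a branch in $D$. A *run* is either

- a branch of $T$ that lies in $D$, or
- an expression $s\#c$, with $s\in T$ and $c\in\mathbb N$.

Runs are coded in $\mathbb N^{\mathbb N}$ symbol by symbol, so a reader does not know in advance whether a marker $\#c$ will appear.

A *problem over $D$* is such a tree $T$ together with a map $q$ from runs to $\mathbb N$. A set $R\subseteq\mathbb N$ is *closed* for the problem if

- $q(\beta)\in R$ for every infinite run $\beta$, and
- $q(s\#c)\in R$ whenever $s\in T$ and $c\in R$.

Closed sets are nonempty, because an infinite run exists.

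**Definition.** $\mathcal B$ *solves* $D$ if Kleene algorithms for $T$ and $q$, with arbitrary parameters, can be transformed into a Kleene algorithm relative to $\mathcal B$, with the same parameters, that has the following property. Whenever $(T,q)$ is a problem over $D$, it outputs a number lying in every closed set. The algorithm for $q$ need only terminate on runs.

**Proposition 6.** Let $k\ge1$. If $\mathcal B$ computes FAN, decodes type $k$ and solves $D_k$, then $\mathcal B$ decodes type $k+2$.

*Proof.* We are given $F\in C(k+1)$ and a name of $\Phi\in C(k+2)$. List the step functions occurring in the name as $(A_j\mapsto u_j)$, for $j\in\mathbb N$. Every total element of $P(k+1)$ lies above some $A_j$.

Since type $k$ is decoded, we can compute $h(a)=F(\xi_a)$. For the verification only, fix a representative $f$ of $F$.

**Step 1: guesses that converge to $\Phi(F)$.** Say that $(a\mapsto r)$ *survives stage $c$* if $h(b)=r$ for all $b<c$ with $b\sqsupseteq a$. Say that $A_j$ survives stage $c$ if all its step functions do.

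If $A_j\sqsubseteq f$, then $A_j$ survives every stage. Conversely, suppose that $A_j$ survives every stage. If $(a\mapsto r)$ occurs in $A_j$, and $f(a')=r'$ for a compact $a'$ consistent with $a$, then $r=h(a\sqcup a')=r'$. So $A_j$ is consistent with $f$, and hence $u_j=\Phi(F)$.

Let $i(c)$ be the least $j$ such that $A_j$ survives stage $c$. This function is computable from our data, nondecreasing and bounded. Its final value survives every stage. So there is a least $c^*$ such that
$$u_{i(c)}=\Phi(F)\quad\text{for all }c\ge c^*.$$
It suffices to compute an upper bound for $c^*$.

If $u_i\ne u_{i'}$, then $A_i$ and $A_{i'}$ are inconsistent. So we can compute a compact $b_{ii'}$ at which they take different values. They cannot both survive a stage greater than $b_{ii'}$. It follows that
$$A_j\text{ survives stage }c^*\ \Longrightarrow\ c^*\le1+\max\{b_{ii'}:i,i'\le j,\ u_i\ne u_{i'}\},\tag{4}$$
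where $\max\emptyset=0$. Indeed, if $c^*>0$, then the indices $i(c^*-1)\le i(c^*)\le j$ carry different values, and both survive stage $c^*-1$.

**Step 2: sets of compacts.** Let
$$L^*=\{a:(a\mapsto h(a))\text{ survives stage }c^*\}.$$
We do not know $L^*$, so we consider all $L\subseteq\mathbb N$. Say that $L$ is *settled at $n$* if one of the following holds.

1. There are consistent $a,a'\in L$ with $a,a'<n$ and $h(a)\ne h(a')$.
2. There is $j<n$ such that, for each $(a\mapsto r)$ in $A_j$, some $a'\in L$ has $a'<n$, $a'\sqsubseteq a$ and $h(a')=r$.

This is decidable from $L$ and our data. Let $B(n)$ be one more than the maximum of all the $b_{ii'}$ with $i,i'<n$ and all the joins $a\sqcup a'$ of consistent $a,a'<n$. Then
$$L^*\text{ is settled at }n\ \Longrightarrow\ c^*\le B(n).\tag{5}$$
In case 1, we cannot have $a\sqcup a'<c^*$, since that would give $h(a)=h(a\sqcup a')=h(a')$. In case 2, $A_j$ survives stage $c^*$, and (4) applies.

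Suppose that $L$ is never settled. Since case 1 never holds, the join $f_L=\bigsqcup_{a\in L}(a\mapsto h(a))$ exists. Since case 2 never holds, $f_L$ lies above no $A_j$, so it is not total. Thus some total element of $P(k)$ has no compact approximation in $L$.

**Step 3: a problem for each $L$.** Let $T_L$ consist of the empty sequence and all finite chains $a_0\sqsubseteq\dots\sqsubseteq a_l$ such that either $L$ is settled at the number $a_0$, or no $a_i$ belongs to $L$.

This tree has a branch in $D_k$. If $L$ is settled at $n$, take a name of $\xi_n$ that begins with $n$. Otherwise take a name of the element found in Step 2.

Define $q_L$ on runs as follows.

- If the run is just $\#c$, return $c$.
- If it begins with $a_0$ and $L$ is settled at $a_0$, return $B(a_0)$.
- Otherwise perform the following test.

Build two names by copying the run. If a marker $\#c$ appears after a last entry $a$, let $b$ be the least $b<c$ with $b\sqsupseteq a$ and $h(b)\ne h(a)$. Put $b=a$ if there is none. Continue the first name as a name of $\xi_a$, and the second as a name of $\xi_b$.

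Whether the run is finite or infinite, both sequences belong to $D_k$. Decode them to $z_0,z_1\in C(k)$. If $F(z_0)=F(z_1)$, return 0. Otherwise the run must be finite, so search for its marker $\#c$ and return $c$.

Thus $(T_L,q_L)$ is a problem over $D_k$, computable uniformly in $L$. Let $N(L)$ be the output of the solver. Then $N$ is a total continuous function on $2^{\mathbb N}$.

**Step 4: $N(L^*)\ge c^*$.** It suffices to show that $R=\{c:c\ge c^*\}$ is closed for $(T_{L^*},q_{L^*})$. The first clause in the definition of $q_{L^*}$ is immediate, and the second is covered by (5). Consider a run that falls under the third clause. None of its entries is in $L^*$.

Such a run cannot be infinite. If it were, its supremum would be total, so $f(a_i)$ would be defined for some entry $a_i$. That entry would belong to $L^*$.

So the run is $s\#c$, and we may assume $c\ge c^*$. Its last entry $a$ is not in $L^*$, so some $b<c^*\le c$ has $b\sqsupseteq a$ and $h(b)\ne h(a)$. Hence $F(z_0)\ne F(z_1)$, and the test returns $c\in R$.

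Finally, use FAN to compute $c=\max_L N(L)$, and output $u_{i(c)}$. Since $c\ge c^*$, this is $\Phi(F)$. ∎

## 5. Proof of Theorem 1

The next lemma is a form of Kreisel's representation theorem [9].

**Lemma 7.** Every analytical relation $A(p)$ has the form $\exists w\in C(\tau)\,\forall j\,Q(p,w,j)$, where $\tau$ is a pure product and $Q$ is a total computable predicate.

*Proof.* The relations of this form include the decidable ones. They are closed under existential quantification over numbers and over $\mathbb N^{\mathbb N}$.

For complements, let $(w_i)$ list the finite elements of $C(\tau)$. Then
$$\forall w\,\exists j\,\neg Q(p,w,j)\iff\exists G\in C(\tau\to0)\,\forall i\,\neg Q(p,w_i,G(w_i)).$$
From left to right, define $G$ by unbounded search. From right to left, use $(w)_n\to w$ and continuity. Finally, code $G$ in a pure type. ∎

**Proposition 8.** Every analytical set $D$ is solved by some $\Omega_\sigma$.

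*Proof.* Represent $D$ by $\tau$ and $Q$ as in Lemma 7, and put $\sigma=1\times\tau\times1$. Let $(T,q)$ be a problem over $D$. Write $Q_T(\beta,w,j)$ for "$Q(\beta,w,j)$ and $\beta{\restriction}j\in T$".

Say that $W=(\beta,w,\mu)\in C(\sigma)$ *passes test $n$* if
$$Q_T((\beta)_n,(w)_n,j)\quad\text{for all }j<n\text{ with }\mu(j)<n.$$
This is decidable and depends only on $(W)_n$. Lemma 4(b) gives two facts.

- If $W$ passes every test, then $\beta$ is a branch of $T$ in $D$.
- Some $W$ passes every test. Take $\beta,w$ with $\forall j\,Q_T(\beta,w,j)$, and choose each $\mu(j)$ large enough.

Let $Y(G)$ be the first finite element $W$ that passes all tests $n<G(W)$. The search terminates: if $W$ passes every test, then $(W)_m$ qualifies for all large $m$. So $Y$ is total and computable from $T$.

Given $W=(\beta,w,\mu)$ and $r\in\mathbb N^{\mathbb N}$, generate a run in stages. At stage $n$, with $\beta{\restriction}j$ produced so far, proceed as follows.

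1. If $r(n)>0$, append $\#(r(n)-1)$ and stop.
2. Otherwise, if $W$ fails test $n$, append $\#0$ and stop.
3. Otherwise append $\beta(j)$ if $\beta{\restriction}(j+1)\in T$, and append nothing if not.

If the process never stops, then $W$ passes every test, and the process produces the infinite run $\beta$. So the result is always a run. Let $K(W,r)$ be the value of $q$ on it. Then $K$ is total and computable from $T$ and $q$.

The solver outputs $\Omega_\sigma(Y,K,\lambda x.0)$.

To verify this, let $R$ be closed, and use the notation of Section 3. The element $v_m$ passes all tests $n<n_m$, because $YG_m$ does. So the run generated from $(v_m,[n_m,c])$ is $s_m\#c$ for some $s_m\in T$. Hence $f_m(c)=q(s_m\#c)$, and every $f_m$ maps $R$ into $R$.

Since $R$ is nonempty, a constant $f_m$ has its value in $R$. By backward induction along (2), the output lies in $R$. ∎

**Proof of Theorem 1.** The $\Omega_\sigma$ exist and are effective by Proposition 5. Types 1 and 2 are decoded without oracles. By Propositions 6 and 8 and induction, FAN and finitely many $\Omega_\sigma$ decode any given type. ∎

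## 6. Proof of Theorem 2

We need the correctness argument for bar recursive realizers of dependent choice [1, 2, 15], in the following semantic form.

**Lemma 9.** Let $R\subseteq\mathbb N$. Let $\mathcal G$ be a set of finite sequences over $C(\rho)$ that contains the empty sequence. Let $[\mathcal G]$ be the set of infinite sequences whose initial segments all lie in $\mathcal G$. Suppose that:

1. $Y(\alpha)\in R$ for all $\alpha\in[\mathcal G]$;
2. if $s\in\mathcal G$, and $p(x)\in R$ whenever $s*x\in\mathcal G$, then $s@H(s,p)\in[\mathcal G]$.

Then $\mathrm{MBR}_\rho(Y,H,\langle\rangle)\in R$.

*Proof.* Call $s\in\mathcal G$ bad if $\mathrm{MBR}_\rho(Y,H,s)\notin R$. By the hypotheses, every bad $s$ has a bad extension $s*x$. So if $\langle\rangle$ is bad, some $\alpha\in[\mathcal G]$ has only bad initial segments. But by continuity, $\mathrm{MBR}_\rho(Y,H,\alpha{\restriction}n)=Y(\alpha)\in R$ for large $n$. ∎

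**Proposition 10.** $\{\mathrm{MBR}_2,\mathrm{MBR}_{0\times3}\}$ solves every $\Sigma^1_1$ set $D$.

*Proof.* Write $D$ as the projection of the set of branches of a computable tree $U$ of pairs. Replace $T$ by $\{(s,t)\in U:s\in T\}$, and compose $q$ with the projection of runs. Closed sets remain closed. So we may assume $D=\mathbb N^{\mathbb N}$.

Fix a closed set $R$. The algorithm will not depend on it. Read the values of type-2 functionals as coded pairs $\langle n,c\rangle$. For any finite sequence $t$, define:

- $G\in C(2)$ is a *$t$-bar* if, for all $x$, the conditions $G(x)=\langle n,c\rangle$ and $t*(x{\restriction}n)\in T$ imply $c\in R$.
- $Z\in C(3)$ is *$t$-good* if $Z(G)\in R$ for every $t$-bar $G$.

If $c\in R$, then for every $t$ the functional $\lambda x.\langle0,c\rangle$ is a $t$-bar, and $\lambda G.c$ is $t$-good. If $t\notin T$, then $G^0=\lambda x.\langle0,0\rangle$ is a $t$-bar.

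**The root.** Define $Z_0(G)$ by searching for an eventually zero $x$ such that $G(x)=\langle n,c\rangle$ with $x{\restriction}n\in T$, and returning $c$. The search terminates, because $G$ is continuous at a branch of $T$. So $Z_0$ is total, and it is $\langle\rangle$-good.

**One step.** For $Z\in C(3)$ and $p:0\times3\to0$, put $S(Z,p)=\mathrm{MBR}_2(Y',H',\langle\rangle)$, where
$$Y'(\alpha)=Z(G_\alpha),\qquad H'(s,Z')=\lambda i.\lambda x.\langle0,p(|s|,Z')\rangle.$$
Here $G_\alpha(i*x)=\langle n+1,c\rangle$ when $\alpha(i)(x)=\langle n,c\rangle$. We claim:

(∗) If $Z$ is $t$-good, and $p(i,Z')\in R$ whenever $Z'$ is $(t*i)$-good, then $S(Z,p)\in R$.

Apply Lemma 9 to the sequences whose $i$th entry is a $(t*i)$-bar, for each $i$. If $\alpha$ is an infinite such sequence, then $G_\alpha$ is a $t$-bar. This gives hypothesis 1. The premise of hypothesis 2 says exactly that $Z'$ is $(t*|s|)$-good. Then $p(|s|,Z')\in R$, so every entry of $H'(s,Z')$ is a bar for every node. This proves (∗).

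**A branch.** Use $\mathrm{MBR}_{0\times3}$ on sequences $s=((x_0,Z_1),\dots,(x_{l-1},Z_l))$, with
$$H(s,p)=\lambda i.\big(0,\ \lambda G.\,S(Z_l,p)\big).$$
For $l=0$ this uses the root functional $Z_0$.

For $\alpha=((x_n,Z_{n+1}))_n$, generate a run by copying $x=(x_n)_n$. At the first $n$, if any, with $x{\restriction}(n+1)\notin T$, stop with the run $(x{\restriction}n)\#Z_{n+1}(G^0)$. Let $Y(\alpha)$ be the value of $q$ on the resulting run.

The functionals $Y$ and $H$ are total, and they are computable from $T$, $q$ and $\mathrm{MBR}_2$.

Let $\mathcal G$ consist of the sequences in which each $Z_j$ is $(x_0,\dots,x_{j-1})$-good. For $\alpha\in[\mathcal G]$, the run is either infinite or has its marker in $R$. So $Y(\alpha)\in R$, which is hypothesis 1 of Lemma 9. Hypothesis 2 follows from (∗). Hence $\mathrm{MBR}_{0\times3}(Y,H,\langle\rangle)\in R$. ∎

**Proof of Theorem 2.** The set $D_1$ is $\Pi^0_2$, and $\mathrm{MBR}_0$ computes FAN. By Propositions 6 and 10, the recursors at types $0$, $2$ and $0\times3$ decode type 3.

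Each of these types $\rho$ is a T-definable retract of type 3, say with $r\circ\iota=\mathrm{id}$. Apply $r$ and $\iota$ to sequences entrywise. Put $Y'(\alpha)=Y(r\alpha)$ and $H'(s,p)=\iota H(rs,p\circ\iota)$. Then $\mathrm{MBR}_3(Y',H',\iota s)$ satisfies the equation of $\mathrm{MBR}_\rho(Y,H,s)$. By uniqueness, $\mathrm{MBR}_3$ computes all three recursors. ∎

## 7. Proof of Theorem 3

We construct an effective functional that separates a sequence $(F_n)$ from the zero functional. We then find a weaker notion of convergence that the oracles respect, and under which $F_n$ converges to zero.

### 7.1 The separating functional

Let $\tau$ be a pure product. Let $\Theta(w,m)$ be a T-definable predicate on $C(\tau)\times\mathbb N$ such that:

- $\Theta(w,0)$ always holds;
- $\Theta(w,m+1)$ implies $\Theta(w,m)$;
- some $w$ satisfies $\forall m\,\Theta(w,m)$.

Define $F_n\in C(\tau\times1\to0)$, for $n\le\infty$, by $F_\infty=0$ and
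$$F_n(w,g)=\begin{cases}1&\text{if }\exists m\le n\ \big(\Theta(w,m)\text{ and }g(m)=n+1\big),\\0&\text{otherwise.}\end{cases}$$
Let $V(F,n)$ be the condition
$$\forall a,m\le n\ \big(\Theta(\xi_a,m)\Rightarrow F(\xi_a,[m,n])\ne F(\xi_a,0^\omega)\big).$$
Put $\Phi(F)=1$ if $\exists n\,V(F,n)$, and $\Phi(F)=0$ otherwise.

**Lemma 11.** $\Phi$ is effective, $\Phi(F_n)=1$ for finite $n$, and $\Phi(F_\infty)=0$.

*Proof.* The condition $V(F_n,n)$ holds by definition. The condition $V(F_\infty,n)$ always fails at $a=m=0$.

Given a name of $F$ with supremum $f$, search for $a,m$ such that $f(a,0^m)$ is defined and $\Theta(\xi_a,m)$ holds. Such a pair exists. Let $\hat w$ represent an element with $\forall m\,\Theta(w,m)$, and choose $m$ with $f(\hat w,0^m)$ defined. By continuity, any sufficiently large compact $a\sqsubseteq\hat w$ will do.

For such a pair, $V(F,n)$ fails for every $n\ge\max(a,m)$. Only finitely many $n$ remain, and each can be checked using the name. ∎

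### 7.2 A small model

Let $\mathsf Z$ be ZFC without the power set axiom, formulated with collection and the well-ordering principle, plus "$\mathcal P(\omega)$ exists". It holds in $H(\mathfrak c^+)$, so it has countable transitive models. Let $M$ be one of least height.

Let $X$ be the set of reals that code well-founded models of $\mathsf Z$. This is a nonempty $\Pi^1_1$ set. It is disjoint from $M$, since a code in $M$ would collapse inside $M$ to a transitive model of smaller height.

Write $\beta\in X\iff\forall\gamma\,\exists n\,\vartheta(\beta{\restriction}n,\gamma{\restriction}n)$, with $\vartheta$ primitive recursive. Take $\tau=1\times2$. Let $\Theta((\beta,G),m)$ say that, for every finite sequence $s$ with code less than $m$,
$$\vartheta\big(\beta{\restriction}n,\,(s0^\omega){\restriction}n\big)\quad\text{holds for }n=G(s0^\omega).$$
By unbounded search in one direction and continuity in the other,
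$$\beta\in X\iff\exists G\in C(2)\,\forall m\,\Theta((\beta,G),m).\tag{6}$$
So Lemma 11 applies, and gives an effective $\Phi$ of level 4.

Suppose, for a contradiction, that $\{e_0\}(\vec B,F)=\Phi(F)$ for all $F$, where $\vec B$ is a finite list of modified bar recursors. Fix effective representatives of $\vec B$, and represent the $F_n$ by terms of T. We use the same letters for these representatives.

Identify each domain element with its set of compact approximations. Then application and the $[\![e]\!]$ are arithmetical operations, so they are absolute for $M$.

The model $M$ may be wrong about totality at higher types. We therefore use only a generated class of its domain elements. Recall that a step of a Kleene computation has one of two forms.

- It is an application: either $x_i(m)$ for a numerical argument $m$, or $x_i(\lambda y.\{e'\}(y,\vec x))$. The latter is scheme S8. It requires the subcomputation to terminate for every $y$ of the appropriate type in $C$.
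- It makes at most two successive subcomputations. Their indices, their numerical arguments, their selection of the other arguments, and the final result are determined by the current index, the numerical arguments and the earlier results.

**Inside $M$**, let $\mathcal A$ and $\mathcal K$ be the least sets, of typed domain elements and of configurations $(e,\vec x)$ respectively, with these properties.

1. $\mathcal A$ contains $\vec B$ and the denotations of all closed terms of T. It is closed under application. If $(x_i)_{i\in\mathbb N}$ is a sequence of members of $\mathcal A$ of one type, then $\lambda i.x_i\in\mathcal A$.
2. $\mathcal K$ contains $(e_0,\vec B,F_n)$ for all $n\le\infty$.
3. $\mathcal K$ is closed under passing to immediate subcomputations. Intermediate results are given by $[\![\cdot]\!]$, and in S8 the new argument $y$ ranges over $\mathcal A$. In the S8 case, $\lambda y.[\![e']\!](y,\vec x)$ also belongs to $\mathcal A$.

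This induction closes by stage $\omega_1^M$.

**In the real universe, every member of $\mathcal A$ is total, and every member of $\mathcal K$ represents a terminating computation.** This follows by induction on the stages, which are genuine ordinals. Clause 1 preserves totality. Clause 2 uses our assumption on $e_0$. For clause 3, fact (C3) shows that the intermediate results are correct. Moreover, termination of an S8 step implies that $\lambda y.[\![e']\!](y,\vec x)$ is total.

### 7.3 Convergence in the model

In this subsection, a *sequence* is a family $(x_n)_{n\le\infty}$ that belongs to $M$ and has entries of one type in $\mathcal A$. Define *$M$-convergence* inside $M$, by induction on types.

- At type 0, it means that $x_n=x_\infty$ for almost all $n$.
- On products it is componentwise.
- A sequence $(f_n)$ is $M$-convergent if $(f_n(x_n))$ is $M$-convergent for every $M$-convergent $(x_n)$.

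This notion has three basic properties.

**(M1)** $M$-convergence is unaffected by changing finitely many entries of finite index, or by replacing entries with equivalent ones. This follows by induction on types.

**(M2)** A sequence $(\alpha_n)$ of type $0\to\rho$ is $M$-convergent iff $(\alpha_n(i))_n$ is $M$-convergent for each $i$. This follows from (M1).

**(M3)** T-definable operations preserve $M$-convergence. For the combinators, pairing and successor this is immediate. For a recursor, (M1) lets us assume that the numerical argument is constant, and we then use induction on its value.

**Lemma 12.** The sequence $(F_n)$ is $M$-convergent.

*Proof.* Let $(w_n)$ and $(g_n)$ be $M$-convergent. The first component of $w_\infty$ is a real in $M$, so it is not in $X$. By (6), $\Theta(w_\infty,m_0)$ fails for some $m_0$. By (M3), $\Theta(w_n,m_0)$ fails for almost all $n$.

Also, for almost all $n$ and all $m<m_0$, we have $g_n(m)=g_\infty(m)\ne n+1$. So $F_n(w_n,g_n)=0$ for almost all $n$. ∎

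**Lemma 13.** Each recursor in $\vec B$ preserves $M$-convergence.

*Proof.* Let $(Y_n)$ and $(H_n)$ be $M$-convergent, and put $\mu_n(t)=\mathrm{MBR}_\rho(Y_n,H_n,t)$. Call an $M$-convergent sequence $(t_n)$ of type $\rho^*$ *bad* if $\mu_n(t_n)\ne\mu_\infty(t_\infty)$ for infinitely many $n$.

If $(t_n)$ is bad, then $(t_n*x_n)$ is bad for some $M$-convergent $(x_n)$. Otherwise $(\lambda x.\mu_n(t_n*x))_n$ would be $M$-convergent. The defining equation and (M3) would then contradict badness.

Suppose that $(s_n)$ is bad. By dependent choice **in $M$**, there are $M$-convergent sequences $x^0,x^1,\dots$ such that, for each $l$, the sequence
$$t^l_n=s_n*x^0_n*\dots*x^{l-1}_n\qquad(n\le\infty)$$
is bad. Let $\alpha_n$ be $s_n$ followed by $x^0_n,x^1_n,\dots$. It belongs to $\mathcal A$ by clause 1. The sequence $(\alpha_n)$ is $M$-convergent by (M2) and (M3).

The defining equation gives $\mu_n(t^l_n)=Y_n(\gamma^l_n)$, where
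$$\gamma^l_n=t^l_n\,@\,H_n\big(t^l_n,\lambda x.\mu_n(t^l_n*x)\big)\in\mathcal A.$$
Up to equivalence, $\gamma^l_n$ agrees with $\alpha_n$ in its first $l$ places. In $M$, choose $n_0<n_1<\cdots$ with
$$Y_{n_l}(\gamma^l_{n_l})\ne Y_\infty(\gamma^l_\infty).\tag{7}$$

Put $\alpha'_{n_l}=\gamma^l_{n_l}$, and put $\alpha'_n=\alpha_n$ for all other $n\le\infty$. For each $i$, the entries $\alpha'_n(i)$ and $\alpha_n(i)$ are equivalent for almost all $n$. So $(\alpha'_n)$ is $M$-convergent, by (M1) and (M2).

Hence the left side of (7) is eventually $Y_\infty(\alpha_\infty)$. So is the right side, because $Y_\infty$ is truly total and continuous. This is a contradiction. ∎

**Lemma 14.** Let $(\vec x_n)$ be a tuple of $M$-convergent sequences. Suppose that $(e,\vec x_n)\in\mathcal K$ for $n=\infty$ and for almost all finite $n$. Then $\{e\}(\vec x_n)=\{e\}(\vec x_\infty)$ for almost all $n$.

*Proof.* We use induction, in the real universe, on the terminating computation $\{e\}(\vec x_\infty)$. The numerical arguments are eventually constant. Application to a numerical argument is immediate.

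For a step with finitely many subcomputations, apply the induction hypothesis to them in order. Their results eventually agree with those at $\infty$. So the subsequent calls and the final result eventually agree as well.

For S8, put $g_n=\lambda y.[\![e']\!](y,\vec x_n)$, replacing the finitely many exceptional entries by $g_\infty$. This family belongs to $M$, and its entries lie in $\mathcal A$ by clause 3.

Let $(y_n)$ be $M$-convergent. Then $(e',y_n,\vec x_n)\in\mathcal K$ for $n=\infty$ and for almost all $n$. By the induction hypothesis, $g_n(y_n)=g_\infty(y_\infty)$ for almost all $n$. So $(g_n)$ is $M$-convergent. Therefore $x_{i,n}(g_n)=x_{i,\infty}(g_\infty)$ for almost all $n$. ∎

**Proof of Theorem 3(a).** Lemmas 12–14 give $\Phi(F_n)=\Phi(F_\infty)$ for almost all $n$. This contradicts Lemma 11. ∎

### 7.4 Oracles of type 3

**Proof of Theorem 3(b).** Let $\psi$ be an effective representative of $\Psi$. Consider the countable $\omega$-models of $\mathsf Z$ together with the sentence "$\psi$ is total and preserves convergent sequences". Their codes form a nonempty $\Sigma^1_1$ set.

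Some such model $M$ contains no branch of some ill-founded primitive recursive tree $U$. Otherwise a primitive recursive tree would be well-founded iff some such model contained no branch of it. That would be a $\Sigma^1_1$ definition of a $\Pi^1_1$-complete set.

Apply Lemma 11 with $\tau=1$ and $\Theta(\beta,m)\iff\beta{\restriction}m\in U$. This gives an effective $\Phi$ of type 3, and functionals $F_n$ of type 2.

Now let $\mathcal A$ consist of $\psi$ and all truly total elements of $P(0)$, $P(1)$ and $P(2)$ that lie in $M$. Let $\mathcal K$ consist of all terminating configurations with arguments in $\mathcal A$. Define $M$-convergence at these pure types by the same clauses as before, but externally.

Clause 3 still holds. An S8 abstraction now has type at most 2, is total, and is arithmetical in its parameters, so it belongs to $M$. The proof of Lemma 14 uses only this closure property and absoluteness, so it applies unchanged.

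The proof of Lemma 12 also applies. No real in $M$ is a branch of $U$, and $\Theta(\beta,m)$ depends only on $\beta{\restriction}m$.

Finally, $M$ is correct about totality and convergence at types 0 and 1. So an $M$-convergent sequence of type 2 is one that $M$ regards as convergent. By the choice of $M$, the oracle $\psi$ preserves $M$-convergence.

If $\Phi$ were computable from $\Psi$, Lemma 14 would give $\Phi(F_n)=\Phi(F_\infty)$ for almost all $n$. This contradicts Lemma 11. ∎

By the definability results of [4, 14, 15], Theorem 3(a) also applies to products of selection functions, the Berardi–Bezem–Coquand functional, open recursion and backward recursion. With Theorem 1, it follows that some $\Omega_\sigma$ is not computable from all of these together.

## References

1. S. Berardi, M. Bezem, T. Coquand. On the computational content of the axiom of choice. *J. Symbolic Logic* 63 (1998).
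2. U. Berger, P. Oliva. Modified bar recursion and classical dependent choice. *Lecture Notes in Logic* 20 (2005).
3. U. Berger, P. Oliva. Modified bar recursion. *Math. Structures Comput. Sci.* 16 (2006).
4. M. Escardó, P. Oliva. Bar recursion and products of selection functions. *J. Symbolic Logic* 80 (2015). arXiv:1407.7046.
5. S. Feferman. Inductive schemata and recursively continuous functionals. In *Logic Colloquium 76*, North-Holland, 1977.
6. R. O. Gandy, J. M. E. Hyland. Computable and recursively countable functions of higher type. In *Logic Colloquium 76*, North-Holland, 1977.
7. T. Grilliot. On effectively discontinuous type-2 objects. *J. Symbolic Logic* 36 (1971).
8. J. M. E. Hyland. Filter spaces and continuous functionals. *Ann. Math. Logic* 16 (1979).
9. G. Kreisel. Interpretation of analysis by means of constructive functionals of finite types. In *Constructivity in Mathematics*, North-Holland, 1959.
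10. J. Longley. Notions of computability at higher types I. In *Logic Colloquium 2000*, Lecture Notes in Logic 19 (2005), 32–142.
11. J. Longley, D. Normann. *Higher-Order Computability*. Springer, 2015.
12. D. Normann. Nonobtainable continuous functionals. In *Logic, Methodology and Philosophy of Science VI*, North-Holland, 1982.
13. D. Normann. Computability over the partial continuous functionals. *J. Symbolic Logic* 65 (2000).
14. T. Powell. The equivalence of bar recursion and open recursion. *Ann. Pure Appl. Logic* 165 (2014).
15. T. Powell. Parametrised bar recursion: a unifying framework for realizability interpretations of classical dependent choice. arXiv preprint, November 2014.
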